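\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\h}{\mathfrak h^*}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\xx}{\mathsf x}
\newcommand{\UH}{\overline U_q^H(\mathfrak g)}
\newcommand{\W}{W^0(r)_Q}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
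\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Logarithmic Hopf links and asymptotic dimensions]{Logarithmic Hopf Links of $\UH$ and Asymptotic Dimensions of Higher Rank Singlet Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be simply laced and $q=e^{\pi i/r}$, $r\geq2$. We compare the regularized characters of the higher rank singlet vertex algebra $\W$ with the restricted unrolled quantum group $\UH$. We prove an asymptotic formula for these characters at every value of the regularization parameter. Outside an explicit null set, the asymptotic dimensions equal ratios of modified traces of open Hopf links on an explicit projective module, and every type of atypicality occurs. This extends a theorem of Creutzig, Milas and Rupert from $\mathfrak{sl}_2$ to all simply laced $\g$. We also show that neither of the two conditions defining the exceptional set can be dropped, although one of them is automatic in rank at most four.
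\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simply laced simple Lie algebra of rank $n$ with root lattice $Q$, and let $q=e^{\pi i/r}$, $r\ge2$. These data determine a restricted unrolled quantum group $\UH$ and a singlet vertex algebra $\W$, whose representation theories are expected to agree. Characters of $\W$ can be regularized by a parameter $\epsilon\in\CC^n$. The limits of their ratios as $\tau\to0$ are the \emph{asymptotic dimensions}. We compute these limits and identify them with link invariants of $\UH$.

\subsection{Hopf links and singlet vertex algebras}

For $\g=\mathfrak{sl}_2$ the regularization was introduced in \cite{CM1}. The asymptotic dimensions were computed in \cite{CMW}, and on the whole $\epsilon$-plane in \cite{BFM}. They are holomorphic in one regime and constant on strips in the other. Creutzig, Milas and Rupert \cite[Theorem 1]{CMR} identified them with normalized modified traces of open Hopf links. The open strand is colored by a simple projective module in the first regime and by a reducible projective module in the second. The rank one tensor category has since been constructed \cite{CMY} and identified with the quantum group category \cite{CLR}. For a conditional result in higher rank see \cite{Len}.

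Less is known about asymptotic dimensions in higher rank. Bringmann and Milas \cite{BM} treated $\epsilon=0$. The closest earlier work is by Creutzig and Milas \cite{CM2}. They computed the limits when all $\re\epsilon_j<0$, and in certain cells where all $\re\epsilon_j$ are large. They left two problems open, already for $\mathfrak{sl}_3$: to treat the rest of the $\epsilon$-space, and to relate the answer to $\UH$. The required ribbon structure and modified trace are available from \cite{GP,Ru}. We solve both problems for all simply laced $\g$, all $r\geq 2$, and all $\epsilon$ outside an explicit null set.

\subsection{Summary of the present work}

A regularized character is a Gaussian integral of the quotient of a $\UH$-character by the Steinberg character. The poles of this quotient lie on the hyperplanes where Verma modules become reducible. We decompose the contour into cycles attached to intersections of these hyperplanes. The main difficulty is that the hyperplanes are not in general position, so the contributions could cancel. We control this by identifying the leading coefficient with the volume of a polytope, continued to a complex argument.

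The Gaussian integral is taken from \cite{CM2}. Contour decompositions of this kind are used for coefficients of rational functions by Baryshnikov, Melczer and Pemantle \cite{BMP}. They are related to Paradan's decomposition of partition functions \cite{SV} and to the decomposition of multiple error functions \cite{Na}. We prove the version we need, which has no genericity assumption on $\epsilon$.

\subsection{Results}

We replace $\epsilon$ by the point $z\in\h$ with $(\alpha_j,z)=-i\epsilon_j$ for the simple roots $\alpha_j$, and write $x^2=(x,x)$. Let $\cC$ be the category of weight modules of $\UH$. Each $X\in\cC$ has a character $\chi_X$, a function on $\h$. Expanding $X$ in Verma modules and replacing these by Fock modules gives a regularized $\W$-character $\ch[\varphi(X)^z]$. The typical and atypical characters of \cite{CM2} are of this form. Our theorems concern these explicit series and assume no equivalence of categories.

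The \emph{atypical hyperplanes} are the real hyperplanes $(\alpha,x)=k$ with $\alpha\in\Delta_+$ and $k\in\Z\setminus r\Z$. A \emph{flat} is a nonempty intersection of such hyperplanes, the whole space included. For $\zeta\in\h$ put
\[
R_\zeta=\{\alpha\in\Delta_+:(\alpha,\zeta)\in\Z\setminus r\Z\},\qquad
\Pi_\zeta(v)=\Big\{t\in\R_{\ge0}^{R_\zeta}:\sum_\alpha t_\alpha\alpha=v\Big\}.
\]
Fix $z$ and set $u_\zeta=i(z-\zeta)$. We call $\zeta$ a \emph{critical point} if
\[
u_\zeta\in\spn_\CC R_\zeta\qquad\text{and}\qquad \re u_\zeta\in\cone R_\zeta ,
\]
where $\cone$ denotes the set of nonnegative linear combinations. Its \emph{height} and \emph{order} are
\[
\re(u_\zeta^2)\qquad\text{and}\qquad d_\zeta=|R_\zeta|+\dim\Pi_\zeta(\re u_\zeta).
\]
Critical points are orthogonal projections of $z$ to complexified flats. The point $z$ is critical of height $0$, and only finitely many critical points have nonnegative height.

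A critical point of maximal height is a \emph{peak}, and a peak of maximal order is a \emph{leading point}. For a peak $\zeta$, the volume of $\Pi_\zeta(v)$ is a polynomial $\vol_\zeta(v)$ on the cell containing $\re u_\zeta$, and this polynomial can be evaluated at $u_\zeta$ (Lemma \ref{lem:peak}). The peak is \emph{nondegenerate} if $\vol_\zeta(u_\zeta)\ne0$. We call $z$ \emph{regular} if it has exactly one leading point and that point is nondegenerate.

Let $P_\zeta$ be the projective cover of the simple module of highest weight $\zeta+(r-1)\rho$, and let $\xx_\zeta\in\End(P_\zeta)$ map its top onto its socle. Write $\Phi$ for the open Hopf link and $\mathsf t$ for the modified trace. The comparison reads as follows (see Section \ref{sec:comparison}).

\begin{theorem}\label{thm:main}
Let $\g$ be simply laced and $r\ge2$.
\begin{enumerate}
\item If $z$ is regular with leading point $\zeta$, then for every $X\in\cC$ the asymptotic dimension exists and
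\begin{equation}\label{eq:main}
\qdim[\varphi(X)^z]=\frac{\mathsf t_{P_\zeta}(\Phi_{X,P_\zeta}\circ\xx_\zeta)}{\mathsf t_{P_\zeta}(\Phi_{\one,P_\zeta}\circ\xx_\zeta)}=\chi_X(\zeta).
\end{equation}
\item The non-regular parameters lie in a locally finite union of proper real algebraic subsets of $\h$. For every flat $Y$ there is a nonempty open set of regular $z$ whose leading point is the orthogonal projection of $z$ to $Y_\CC$.
\item The map $X\mapsto\qdim[\varphi(X)^z]$ embeds the Grothendieck ring of $\cC$ in the ring of functions of the regular parameter $z$.
\end{enumerate}
\end{theorem}

For $\mathfrak{sl}_2$ the flats are the line and isolated points, and these give the two regimes of \cite{CMR}. In rank $n$ there are regimes in which the asymptotic dimensions depend on exactly $j$ complex variables, for each $0\le j\le n$. Theorem \ref{thm:main} follows from a formula that holds for all $z$ (see Section \ref{sec:asymptotics}).

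\begin{theorem}\label{thm:asymp}
For every $z\in\h$ and $X\in\cC$, as $s\to0^+$,
\[
\eta(is/r)^n\ch[\varphi(X)^z](is/r)=\sum_{\zeta\ \mathrm{peak}}s^{-d_\zeta/2}\,e^{\pi u_\zeta^2/s}\Big(c_\zeta\,\chi_X(\zeta)+O(\sqrt s)\Big).
\]
The constant $c_\zeta$, given in \eqref{eq:c}, is independent of $X$ and is a nonzero multiple of $\vol_\zeta(u_\zeta)$.
\end{theorem}

The right side of \eqref{eq:main} is a ring homomorphism in $X$. The next theorem therefore shows that neither condition in the definition of regularity can be omitted (see Section \ref{sec:exceptional}).

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Suppose that $z$ has at least two leading points, all nondegenerate, and that the maps $X\mapsto\chi_X(\zeta)$ at these points are pairwise distinct. Then $\qdim[\varphi(\,\cdot\,)^z]$ does not define a ring homomorphism.
\item If $\g$ has rank at most $4$, then every peak of every $z$ is nondegenerate.
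\item Let $\g=\mathfrak{sl}_{m+3}$ with $m$ sufficiently large, and let $r\geq2$. There is a $z$ with a single peak for which $\qdim[\varphi(\,\cdot\,)^z]$ does not define a ring homomorphism.
\end{enumerate}
\end{theorem}

\subsection{Future work}

We do not know the smallest rank in which degenerate peaks occur. At the degenerate peaks constructed below, derivatives of $\chi_X$ enter the leading term. Derivatives also describe the nilpotent part of tangle invariants in \cite[Theorem 2]{CMR}, and it would be interesting to relate the two.

\section{The singlet vertex operator algebra $\W$}

Let $\fa$ be the real span of the roots, normalized by $(\alpha,\alpha)=2$. The form is extended bilinearly to $\h=\fa\oplus i\fa$. We write $Q^*$ for the weight lattice, $W$ for the Weyl group, $\rho$ for the Weyl vector and $\mathcal K$ for Kostant's partition function.

The algebra $\W$ is a subalgebra of the rank $n$ Heisenberg vertex algebra, namely the weight zero part of the Feigin--Tipunin algebra \cite{FT,BM,CM2}. We label its Fock modules $F_\lambda$, $\lambda\in\h$, so that their regularized characters are
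\[
\ch[F_\lambda^z](\tau)=\eta(\tau)^{-n}\,e^{2\pi i(\lambda,z)/r}\,e^{\pi i\tau\lambda^2/r}.
\]
Up to labelling and normalization, the regularized atypical characters of \cite{CM2} are
\begin{equation}\label{eq:atyp}
\ch[M_{\nu,\lambda}^z]=(-1)^{|\Delta_+|}\sum_{w\in W}\sum_{\beta\in Q}\sgn(w)\,\mathcal K(\beta)\ch\big[F^z_{r(\nu+\beta+\rho)+w(\lambda+\rho)}\big],
\end{equation}
where $\nu,\lambda\in Q^*$ and $0\le(\lambda,\alpha_j)<r$. The vacuum character is $\ch[M^z_{0,0}]$. Suppose $(\lambda+\rho,\theta)\le r$, with $\theta$ the highest root. Then the series \eqref{eq:atyp} at $z=0$ are characters of weight spaces of simple Feigin--Tipunin modules, by work of Sugimoto \cite{S1,S2}. In general we follow \cite{CM2} and take \eqref{eq:atyp} as a definition.

The asymptotic dimension of a regularized character is
\[
\qdim[M^z]=\lim_{s\to0^+}\frac{\ch[M^z](is/r)}{\ch[M_{0,0}^z](is/r)} .
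\]

\section{The unrolled restricted quantum group $\UH$}

The algebra $\UH$ has generators $E_j,F_j,K_j^{\pm1},H_j$. Its nilpotent parts are those of the small quantum group, so the $r$-th powers of all root vectors vanish. Objects of $\cC$ are the finite-dimensional modules on which the $H_j$ are diagonalizable and $K_j=q^{H_j}$. We use the following facts from \cite{Ru}; see also \cite{GP}.

The category $\cC$ is ribbon with pivotal element $K_{2\rho}^{1-r}$. Its $R$-matrix is the product of the operator $q^{(\mu,\mu')}$ on tensors of weights $\mu,\mu'$ and an operator $1+\sum_{\beta>0}\Theta_\beta$. Here $\Theta_\beta$ raises the first weight by $\beta$ and lowers the second by $\beta$.

Let $V_\lambda$ be the Verma module of highest weight $\lambda+(r-1)\rho$, let $L_\lambda$ be its simple quotient, and let $P_\lambda$ be the projective cover of $L_\lambda$. The $L_\lambda$ are all the simple objects, and $P_\lambda$ is also the injective hull of $L_\lambda$. The projective modules carry a nonzero modified trace $\mathsf t$, compatible with left and right partial traces.

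\subsection{From weight modules to regularized characters}

Put
\[
\chi_X(x)=\sum_\mu\dim X_\mu\,e^{2\pi i(\mu,x)/r},\qquad
\sigma(w)=\frac{\sin\pi w}{\sin(\pi w/r)},\qquad D(x)=\prod_{\alpha\in\Delta_+}\sigma((\alpha,x)).
\]
The function $\sigma$ is a Laurent polynomial in $q^w$. Its zeros are simple and form the set $\Z\setminus r\Z$. The PBW basis gives $\chi_{V_\lambda}(x)=e^{2\pi i(\lambda,x)/r}D(x)$.

For strictly dominant $\im x$, geometric series give an expansion
\[
\frac{\chi_X(x)}{D(x)}=\sum_\lambda n_X(\lambda)e^{2\pi i(\lambda,x)/r},\qquad\text{and we define}\qquad
\ch[\varphi(X)^z]=\sum_\lambda n_X(\lambda)\ch[F^z_\lambda].
\]
The integers $n_X(\lambda)$ grow polynomially and are supported on finitely many cosets of $Q$. Hence the second series converges for all $z$.

The module $V_\lambda$ gives $\ch[F_\lambda^z]$. For $\nu\in Q^*$ let $\CC^H_{r\nu}$ be the one-dimensional module of weight $r\nu$. By Weyl's character formula, its tensor product with the Weyl module of highest weight $\lambda$ gives \eqref{eq:atyp}. In particular the unit object $\one$ gives the vacuum character.

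For $s>0$ set
\[
I_s[\Psi](z)=s^{-n/2}\int_{\fa+i\rho}\Psi(x)\,e^{-\pi(x-z)^2/s}\,dx .
\]
This operator sends $e^{2\pi i(\nu,x)}$ to $e^{2\pi i(\nu,z)-\pi s\nu^2}$. The expansion of $1/D$ converges absolutely and uniformly on $\fa+i\rho$. Integrating term by term, as in \cite{CM2}, we get
\begin{equation}\label{eq:gauss}
\eta(is/r)^n\ch[\varphi(X)^z](is/r)=I_s[\chi_X/D](z)\qquad\text{for all }z\in\h .
\end{equation}

\subsection{Projective modules and open Hopf links}

The open Hopf link $\Phi_{X,M}\in\End(M)$ is the partial trace over $X$ of the double braiding on $M\otimes X$. It is natural in $M$. Let $\xx_\lambda$ be the composite $P_\lambda\twoheadrightarrow L_\lambda\hookrightarrow P_\lambda$. The following computation is the one in \cite{CGP} for $\mathfrak{sl}_2$, combined with the nondegeneracy of modified traces \cite{GKP}.

\begin{lemma}\label{lem:hopf}
For all $\lambda\in\h$ and $X\in\cC$ we have $\Phi_{X,P_\lambda}\circ\xx_\lambda=\chi_X(\lambda)\,\xx_\lambda$ and $\mathsf t_{P_\lambda}(\xx_\lambda)\ne0$.
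\end{lemma}

\begin{proof}
Let $v\in L_\lambda$ be a highest weight vector and let $w\in X_\mu$. The double braiding sends $v\otimes w$ to $q^{2(\lambda+(r-1)\rho,\mu)}v\otimes w$ plus terms whose second factor has higher weight. The latter do not contribute to the partial trace. The pivotal element contributes $q^{2(1-r)(\rho,\mu)}$. Thus $\Phi_{X,L_\lambda}$ is the scalar $\chi_X(\lambda)$, and naturality gives the first claim.

Write $P=P_\lambda$. Choose a projective $P'$ and $f\in\End(P')$ with $\mathsf t_{P'}(f)\ne0$. The map $\one\to P\otimes P^*$ corresponding to $\xx_\lambda$ is injective, hence so is $P'\to P'\otimes P\otimes P^*$. As $P'$ is an injective object, $f$ extends along this map. By duality, $f$ is then the partial trace over $P$ of $g\circ(\mathrm{Id}\otimes\xx_\lambda)$ for some $g\in\End(P'\otimes P)$. So $\mathsf t_{P'}(f)=\mathsf t_P(g'\circ\xx_\lambda)$, where $g'$ is the partial trace of $g$ over $P'$. Since $g'$ acts on the simple socle by a scalar, $\mathsf t_P(\xx_\lambda)\neq0$.
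\end{proof}

\section{Asymptotics via deformed contours}\label{sec:asymptotics}

In this section $z=a+ib$ is fixed, with $a,b\in\fa$. The letters $B$ and $J$ always denote linearly independent subsets of $\Delta_+$, possibly empty. For $v\in\h$ we write $v=v_J+v^J$, where $v_J\in\spn_\CC J$ and $v^J$ is orthogonal to $J$. Constants $c,C>0$ do not depend on $s$ or on the summation index $k$.

\subsection{Critical points}

For $k\in\R^J$ let $Y_{J,k}\subset\fa$ be given by the equations $(\beta,x)=k_\beta$, $\beta\in J$. Let $z_{J,k}$ be the orthogonal projection of $z$ to its complexification, and put
\begin{equation}\label{eq:height}
h_{J,k}=-\re\,(z-z_{J,k})^2=|b_J|^2-\dist(a,Y_{J,k})^2\le C-c|k|^2 .
\end{equation}

\begin{lemma}\label{lem:crit}
The critical points are the $z_{J,k}$ with $k\in(\Z\setminus r\Z)^J$ and $-b_J\in\cone J$. Only finitely many of them exceed any given height.
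\end{lemma}

\begin{proof}
For $\zeta=z_{J,k}$ we have $J\subset R_\zeta$ and $\re u_\zeta=-b_J$, so the listed points are critical. Conversely let $\zeta$ be critical. By Carath\'eodory's theorem, $\re u_\zeta\in\cone J$ for some basis $J\subset R_\zeta$ of $\spn R_\zeta$. Then $\zeta=z_{J,k}$ with $k_\beta=(\beta,\zeta)$. Finiteness follows from \eqref{eq:height}.
\end{proof}

\begin{lemma}\label{lem:peak}
Let $\zeta$ be a peak, and write $u=u_\zeta=\gamma+i\delta$, $\Pi=\Pi_\zeta$ and $\ell=\dim\Pi(\gamma)$. Let the \emph{cell} $\fc$ be the intersection of all $\cone J$, $J\subset R_\zeta$, that contain $\gamma$, and let $U=\spn\fc$.
\begin{enumerate}
\item If $J\subset R_\zeta$ and $\gamma_J\in\cone J$, then $\zeta-iu^J$ is critical of height $\re(u_J^2)$, and $|\delta^J|\le|\gamma^J|$.
\item The cell $\fc$ is a neighborhood of $\gamma$ in $U$, and $\gamma\pm\delta\in\fc$. In particular $u\in U_\CC$.
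\item For $v,v'\in\fc$ we have $\Pi(v+v')=\Pi(v)+\Pi(v')$. The $\ell$-dimensional volume of $\Pi(v)$, $v\in\fc$, is the restriction of a homogeneous polynomial $\vol_\zeta$ of degree $\ell$ on $U_\CC$.
\end{enumerate}
\end{lemma}

A point has $0$-dimensional volume $1$, so $\vol_\zeta(\gamma)>0$ in all cases.

\begin{proof}
(1) The point $\zeta'=\zeta-iu^J$ has $J\subset R_{\zeta'}$ and $u_{\zeta'}=u_J$, so it is critical. Since $\zeta$ is a peak, $0\le\re(u^2-u_J^2)=|\gamma^J|^2-|\delta^J|^2$.

(2) In the definition of $\fc$ it suffices to use the cones that contain $\gamma$ in their relative interior. So $\fc$ is a neighborhood of $\gamma$ in the intersection of their spans, which must be $U$.

Let $\cone J$ be one of these cones. By (1), $\delta\in\spn J$. Suppose that $\gamma+t\delta$ lies in a proper face $\cone J_1$ for some real $t$ with $|t|<1$. The point of $\cone J_1$ nearest to $\gamma$ is $\gamma_{J_2}\in\cone J_2$, where $J_2\subset J_1$ is its support. The vector $\gamma^{J_2}$ is nonzero and pairs nonpositively with $\cone J_1$. But (1) gives
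\[
(\gamma^{J_2},\gamma+t\delta)\ge(1-|t|)\,|\gamma^{J_2}|^2>0 ,
\]
a contradiction. Hence $\gamma\pm\delta\in\cone J$.

(3) This is classical; we recall the argument. Suppose $\gamma=\sum v_j$ with $v_j\in\fc$. A vertex of $\Pi(\gamma)$ has linearly independent support $J$. Then all $v_j$ lie in $\cone J$, so the vertex belongs to $\sum\Pi(v_j)$. Thus $\Pi(\gamma)=\sum\Pi(v_j)$. For small $t>0$ the vector $v''=\gamma-tv-tv'$ lies in $\fc$, and therefore
\[
\Pi(v'')+t\,\Pi(v+v')=\Pi(\gamma)=\Pi(v'')+t\,\Pi(v)+t\,\Pi(v').
\]
The cancellation law for Minkowski sums gives additivity. The same identity shows that $\Pi(v)$ is parallel to the affine hull of $\Pi(\gamma)$.

Let $v_1,\dots,v_m$ generate $\fc$. By Minkowski's theorem the volume of $\sum t_j\Pi(v_j)$ is a homogeneous polynomial of degree $\ell$ in the $t_j\ge0$. It depends only on $\sum t_jv_j$, so it descends to $U$.
\end{proof}

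\subsection{Decomposition of the contour}

From now on $\sigma_*$ denotes either $\sigma$ or the function $w\mapsto w$, and $Z_*$ is its zero set. We first reduce to linearly independent poles by the argument of Le\u\i nartas \cite{Le}.

\begin{lemma}\label{lem:pf}
Let $R\subset\Delta_+$ and $f_\alpha(x)=\sigma_*((\alpha,x))$. Then $\prod_{\alpha\in R}f_\alpha^{-1}$ is a finite linear combination of Laurent monomials in the $f_\alpha$, $\alpha\in R$, in each of which the roots with negative exponent are linearly independent. If $\sigma_*(w)=w$, the monomials can be taken of degree $-|R|$.
\end{lemma}

\begin{proof}
Consider a monomial whose negative exponents $-m_\alpha$ occur on a dependent set $S$. The functions $g_\alpha=f_\alpha^{m_\alpha}$, $\alpha\in S$, lie in a polynomial or Laurent polynomial ring in fewer than $|S|$ variables. So they satisfy a nontrivial polynomial relation $\sum c_\mu g^\mu=0$. Choose $\mu_0$ of least total degree with $c_{\mu_0}\ne0$, and multiply the monomial by
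\[
1=-\sum_{\mu\ne\mu_0}(c_\mu/c_{\mu_0})\,g^{\mu-\mu_0}.
\]
Each $\mu-\mu_0$ that occurs has a positive entry. Hence in each resulting monomial the negative exponents occur on a proper subset of $S$, and we conclude by induction. For the last assertion, keep the homogeneous part of degree $-|R|$.
\end{proof}

Fix $B$. Call $y\in\fa$ \emph{generic} if $\varepsilon(\beta,J)=\sgn(\beta,y^J)$ is nonzero for all $J\subset B$ and $\beta\in B\setminus J$. Call $J\subset B$ \emph{admissible} for $y$ if all coefficients of $-y_J$ in the basis $J$ are positive. The next identity is a form of Langlands' combinatorial lemma.

\begin{lemma}\label{lem:comb}
For generic $y$, the following holds in $\bigotimes_{\beta\in B}(\Z[+]\oplus\Z[-])$:
\[
\bigotimes_{\beta\in B}[+]=\sum_{J\ \mathrm{admissible}}\ \bigotimes_{\beta\in J}\big([+]-[-]\big)\otimes\bigotimes_{\beta\in B\setminus J}[\varepsilon(\beta,J)] .
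\]
\end{lemma}

\begin{proof}
Suppose first that $(\beta,y)>0$ for all $\beta\in B$. A nonempty admissible $J$ would give $0<(y,-y_J)=-|y_J|^2$. So only $J=\emptyset$ contributes and the identity holds.

It remains to cross a wall at a point lying on no other wall. The term of $J$ depends on the signs of $|B|$ independent linear forms in $y$: the coefficients of $y_J$, and the $(\beta,y^J)$ with $\beta\notin J$. At most one of them vanishes at the crossing point. The coefficient of $\beta$ in $y_{J\cup\{\beta\}}$ is $(\beta,y^J)/|\beta^J|^2$. Hence the terms that can change come in disjoint pairs $J$, $J\cup\{\beta\}$, with $(\beta,y^J)=0$ on the wall.

On the wall $y_J=y_{J\cup\{\beta\}}$, so all other signs of the two terms agree. The two terms are therefore both absent, or they have the same tensor factors away from $\beta$. In the latter case their total factor at $\beta$ is $[+]$ on one side of the wall and $[-]+([+]-[-])$ on the other. The sum is unchanged.
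\end{proof}

Fix $y_0\in\fa$ that is generic for every $B$. For $J\subset B$ and generic $y$ define the cycle
\[
T_{J,k}(y)=\{x\in\h:\ |(\beta,x)-k_\beta|=\varrho\ \text{ for }\beta\in J,\quad \im x^J=y^J\}.
\]
The circles are oriented clockwise, and $\varrho>0$ is small enough that the integrals below do not depend on it.

\begin{proposition}\label{prop:contour}
Let $\Psi(x)=g(x)\prod_{\beta\in B}\sigma_*((\beta,x))^{-m_\beta}$, where $m_\beta\geq 1$ and $g$ is entire of exponential type. Put $y_s=b+\sqrt s\,y_0$. For small $s$ the family $\mathcal A(B,b)$ of sets admissible for $y_s$ is independent of $s$, its members satisfy $-b_J\in\cone J$, and
\[
I_s[\Psi](z)=\sum_{J\in\mathcal A(B,b)}\ \sum_{k\in Z_*^J}I_{J,k},\qquad
I_{J,k}=s^{-n/2}\int_{T_{J,k}(y_s)}\Psi(x)e^{-\pi(x-z)^2/s}dx .
\]
With $M=n/2+\sum m_\beta$ we have $|I_{J,k}|\le Cs^{-M}e^{C|k|+\pi h_{J,k}/s}$. If $g$ vanishes to order $K$ at $z_{J,k}$, then $I_{J,k}=O(s^{K/2-M}e^{\pi h_{J,k}/s})$.
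\end{proposition}

\begin{proof}
For small $s$ the numbers $(\beta,y_s^J)$, $\beta\in B\setminus J$, have constant sign and absolute value at least $c\sqrt s$. These signs determine admissibility. Letting $s\to0$ gives $-b_J\in\cone J$.

By Cauchy's theorem the integral over $\fa+iy$ depends only on the signs of the $(\beta,y)$, $\beta\in B$. It thus defines a linear functional on the tensor product in Lemma \ref{lem:comb}, whose value on $\bigotimes[+]$ is $I_s[\Psi](z)$. Apply that lemma to $y_s$.

For the term of $J$, use the coordinates $(\beta,x)$, $\beta\in J$, and $x^J$. The term is the alternating sum of the integrals over the contours $\im(\beta,x)=\pm s$, $\im x^J=y_s^J$. On and between these contours, $\im(\beta,x)=(\beta,y_s^J)+O(s)$ for $\beta\in B\setminus J$. So these imaginary parts have the required signs and do not vanish. The residue theorem in each variable $(\beta,x)$, $\beta\in J$, now gives $\sum_kI_{J,k}$, with $\varrho=s$.

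On this cycle $x=z_{J,k}+\xi+i\sqrt s\,y_0^J+w$, where $\xi\in\fa$ is orthogonal to $J$, $w\in\spn_\CC J$ and $|w|\le Cs$. Hence
\[
-\re\,(x-z)^2\le h_{J,k}-|\xi|^2+Cs(1+|k|).
\]
Also $|\sigma_*((\beta,x))|\ge cs$ for all $\beta\in B$, and $|g(x)|\le Ce^{C(|k|+|\xi|)}$. Integration over $\xi$ gives the first bound. Vanishing to order $K$ supplies a further factor $C(|\xi|+\sqrt s)^K$, which gives the second.
\end{proof}

\subsection{The contribution of a peak}

Let $\zeta$ be a peak, with the notation of Lemma \ref{lem:peak}. Put $R=R_\zeta$, $N=|R|$ and $\Delta_R(x)=\prod_{\alpha\in R}(\alpha,x)$.

\begin{proposition}\label{prop:local}
There are constants $M$ and $\kappa_\zeta>0$, and for each homogeneous polynomial $G$ on $\h$ a polynomial $p_G$ on $U_\CC$, with the following properties.
\begin{enumerate}
\item Let $G=\sum_j G_j$ be a polynomial, with $G_j$ homogeneous of degree $j$. If $G$ vanishes to order $K$ at $\zeta'-\zeta$ for every peak $\zeta'\ne\zeta$, then
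\[
I_s[G/\Delta_R](-iu)=e^{\pi u^2/s}\Big(\sum_js^{(j-N)/2}p_{G_j}(u/\sqrt s)+O(s^{K/2-M})\Big).
\]
\item Every $p_G$ has degree at most $\ell$. The degree $\ell$ part of $p_1$ is $(-2\pi i)^N\kappa_\zeta\vol_\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Expand $1/\Delta_R$ by Lemma \ref{lem:pf}. Apply Proposition \ref{prop:contour} to each term at the point $-iv$, where $v\in U_\CC$ and $\re v$ is close to $\gamma$. The summand of $J\in\mathcal A(B,-\re v)$ is attached to the point $-iv^J$ and has $h_{J,0}=\re(v_J^2)$. Call $J$ \emph{central} if $\re v\in\spn J$.

The central sets do not depend on $v$. Indeed, a central $J$ has $\re v\in\cone J$, and so $\gamma\in\cone J$ if $\re v$ is close enough to $\gamma$. Conversely, suppose $\gamma\in\cone J$ with support $J_0$. Then $U\subset\spn J_0$, and $\re v$ is a positive combination of $J_0$. So $J$ is central exactly when $-(y_0)_J$ has positive coefficients on $J\setminus J_0$. In particular $U\subset\spn J$ for central $J$, and the corresponding cycle is $T_{J,0}(\sqrt s\,y_0)$.

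Let $G$ be homogeneous of degree $j$. Define
\[
p_G(v)=\sum_{\Psi}\ \sum_{J\ \mathrm{central}}\ \int_{T_{J,0}(y_0)}G(x)\Psi(x)\,e^{-\pi x^2-2\pi i(x,v)}dx\qquad(v\in U_\CC),
\]
where $\Psi$ runs over the terms of the expansion of $1/\Delta_R$. Here $(x,v)$ is a linear combination of the $(\beta,x)$, $\beta\in J$. The residues in these variables involve only finitely many terms of the Taylor series of $e^{-2\pi i(x,v)}$. So $p_G$ is a polynomial. Rescaling $x$ by $\sqrt s$ shows that the central summands of $I_s[G/\Delta_R](-iv)$ add up to
\begin{equation}\label{eq:central}
e^{\pi v^2/s}\,s^{(j-N)/2}\,p_G(v/\sqrt s).
\end{equation}

Now take $v=u$ and $G$ as in (1). If $J$ is admissible but not central, then $\zeta-iu^J$ is a critical point different from $\zeta$, by Lemma \ref{lem:peak}(1). If it is not a peak, its summand is exponentially smaller than $|e^{\pi u^2/s}|$. If it is a peak, the last estimate of Proposition \ref{prop:contour} applies. This proves (1).

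(2) As $p_G$ is a polynomial, we may study it at real points. Let $v\in U$ be close to $\gamma$. The noncentral summands then have $h_{J,0}=|v_J|^2<|v|^2$, so they are exponentially smaller than $e^{\pi v^2/s}$.

On $\fa+i\rho$ we have $1/(\alpha,x)=-2\pi i\int_0^\infty e^{2\pi it(\alpha,x)}dt$. Insert this in $I_s[G/\Delta_R](-iv)$, rescale, and compare with \eqref{eq:central}. With $\lambda=s^{-1/2}\to\infty$ we obtain
\begin{equation}\label{eq:real}
p_G(\lambda v)=(-2\pi i)^N\int_{\R_{\ge0}^R}H_G(At-\lambda v)\,dt+o(1),
\end{equation}
where
\[
At=\sum_{\alpha\in R}t_\alpha\alpha,\qquad H_G(\nu)=\int_\fa G(x)e^{-\pi x^2+2\pi i(\nu,x)}dx .
\]
The function $H_G$ is a polynomial times $e^{-\pi\nu^2}$, and $H_1(\nu)=e^{-\pi\nu^2}$.

Let $R'$ consist of the roots of $R$ in the smallest face of $\cone R$ containing $\gamma$, and let $S=\spn R'$. Then $U\subset S$, $\ell=|R'|-\dim S$, and $v$ lies in the relative interior of $\cone R'$. The image under $A$ of Lebesgue measure on $\R^{R'}_{\ge0}$ has a density $f$ on $S$. It is a positive constant times the $\ell$-dimensional volume of $\Pi_\zeta(\,\cdot\,)$. Thus $f$ is locally bounded and homogeneous of degree $\ell$. It is continuous on the relative interior of $\cone R'$, by the Brunn--Minkowski inequality.

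Write $t=(t',t'')$ according to $R=R'\sqcup(R\setminus R')$. Write $At''=w+w^\perp$ with $w\in S$ and $w^\perp$ orthogonal to $S$. Some linear form vanishes on $R'$ and is positive on $R\setminus R'$, so $|w^\perp|\ge c|t''|$. The integral in \eqref{eq:real} equals
\[
\lambda^\ell\int_{t''\geq 0}\int_S f\Big(v+\frac{\nu-w}{\lambda}\Big)H_G(\nu+w^\perp)\,d\nu\,dt'' .
\]
For $\lambda\geq1$ the factor $f$ is at most $C(1+|\nu|+|t''|)^\ell$. By dominated convergence,
\[
\lim_{\lambda\to\infty}\lambda^{-\ell}p_G(\lambda v)=(-2\pi i)^Nf(v)\int_{t''\ge0}\int_SH_G(\nu+w^\perp)\,d\nu\,dt'' .
\]
This holds for $v$ in an open subset of $U$, so $\deg p_G\le\ell$. For $G=1$ the double integral is positive, and $f(v)$ is a positive constant times $\vol_\zeta(v)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
Fix an expansion of $1/D$ as in Lemma \ref{lem:pf}. Let $M\geq 0$ bound the constants of Proposition \ref{prop:contour} for its terms and the constants of Proposition \ref{prop:local} for all peaks. Choose an integer $K\ge2M+2$.

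For a peak $\zeta$ put $D_\zeta(x)=D(x)/\Delta_{R_\zeta}(x-\zeta)$. This function is entire of exponential type, and $D_\zeta(\zeta)\ne0$. By the Chinese remainder theorem there is a polynomial $G^\zeta$ such that $G^\zeta(x-\zeta)$ agrees with $\chi_X/D_\zeta$ to order $K$ at $\zeta$ and vanishes to order $K$ at the other peaks. Then
\[
\frac{\chi_X(x)}{D(x)}=\sum_{\zeta\ \mathrm{peak}}\frac{G^\zeta(x-\zeta)}{\Delta_{R_\zeta}(x-\zeta)}+\frac{g(x)}{D(x)},
\]
where $g$ is entire of exponential type and vanishes to order $K$ at every peak.

Let $h$ be the height of the peaks. Apply Proposition \ref{prop:contour} to the terms of $g/D$. By Lemma \ref{lem:crit}, every $z_{J,k}$ that occurs is critical. The summands at peaks are $O(se^{\pi h/s})$. The others have $h_{J,k}\le h-c$, so by \eqref{eq:height} their sum is exponentially smaller. Thus $I_s[g/D](z)=O(se^{\pi h/s})$.

Since $\im\zeta$ is orthogonal to $R_\zeta$, we may translate the contour by $\zeta$ in the term of $\zeta$. That term then contributes $I_s[G^\zeta/\Delta_{R_\zeta}](-iu_\zeta)$. By Proposition \ref{prop:local} this equals
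\[
s^{-d_\zeta/2}e^{\pi u_\zeta^2/s}\Big((-2\pi i)^{|R_\zeta|}\kappa_\zeta\vol_\zeta(u_\zeta)\,G^\zeta(0)+O(\sqrt s)\Big).
\]
Now $G^\zeta(0)=\chi_X(\zeta)/D_\zeta(\zeta)$. The theorem follows from \eqref{eq:gauss}, with
\begin{equation}\label{eq:c}
c_\zeta=(-2\pi i)^{|R_\zeta|}\,\kappa_\zeta\,\frac{\vol_\zeta(u_\zeta)}{D_\zeta(\zeta)} .
\end{equation}
\end{proof}

\section{Open Hopf links and asymptotic dimensions}\label{sec:comparison}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The exponentials in Theorem \ref{thm:asymp} all have the same modulus. The leading point $\zeta$ has larger order than every other peak, and $c_\zeta\ne0$. Dividing the formula for $X$ by the one for $\one$ gives $\qdim[\varphi(X)^z]=\chi_X(\zeta)$. By Lemma \ref{lem:hopf} this is the stated ratio of modified traces.

(2) For a flat $Y=Y_{J,k}$ write $z_Y=z_{J,k}$ and $h_Y(z)=h_{J,k}$. By \eqref{eq:height}, $h_Y$ is a real polynomial in $z$, and different flats give different polynomials. If $z_Y$ is a peak, then $\dist(a,Y)\le|b|$. So only finitely many flats matter on a bounded set of parameters. If $z$ has two peaks, it lies in one of the sets $\{h_Y=h_{Y'}\}$ with $Y\ne Y'$.

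Suppose $z$ has a degenerate peak $\zeta$. Write $\zeta=z_Y$, where $Y$ has normal space $\spn R_\zeta$. The polynomial $\vol_\zeta$ is nonzero and is determined by $(R_\zeta,\fc)$, for which there are finitely many possibilities. So $i(z-z_Y)$ lies in one of finitely many proper algebraic subsets of the complexified normal space. This proves the first assertion.

Now let $Y$ be any flat. Choose $a\in Y$ lying only on those atypical hyperplanes that contain $Y$. Choose $\gamma\in\cone R_a$ outside the spans of all subsets of $R_a$ of smaller rank, and put $z_0=a-i\gamma$. For every flat $Y'=Y_{J,k}$ we have $h_{Y'}(z_0)\le|\gamma|^2=h_Y(z_0)$. Equality forces $a\in Y'$ and $\gamma\in\spn J$, and hence $Y'=Y$.

For $z$ near $z_0$ the point $\zeta=z_Y$ has $R_\zeta=R_a$, and $u_\zeta$ is close to $\gamma$. So $\zeta$ is critical and is the only peak. The vectors $\re u_\zeta$ and $\gamma$ have the same cell, so $\vol_\zeta(u_\zeta)$ is close to $\vol_\zeta(\gamma)>0$. Thus $z$ is regular.

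(3) The map is a ring homomorphism by (1). Taking $Y=\fa$ in (2), we recover $\chi_X$ on an open set. The characters of the simple modules are linearly independent, so the map is injective.
\end{proof}

The leading point is easy to find in the following cases.

\begin{corollary}\label{cor:regions}
\begin{enumerate}
\item If $\im z$ is strictly dominant or zero, then $z$ is regular with leading point $z$.
\item Let $\gamma\in\cone\Delta_+$ lie in no proper subspace spanned by roots, and let $a\in\fa$. Suppose that among the points $\zeta\in\fa$ with $\gamma\in\cone R_\zeta$ there is a unique one nearest to $a$. Then for large $t$ the parameter $a-it\gamma$ is regular, and this nearest point is its leading point.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $b$ be strictly dominant and $-b_J\in\cone J$. Then $-|b_J|^2=(b,-b_J)\ge0$, so $b_J=0$ and $J=\emptyset$. If $b=0$, all critical points other than $z$ have negative height. In both cases $z$ is the only peak, and $\vol_z=1$.

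(2) The points $\zeta$ in question are critical of height $t^2|\gamma|^2-|a-\zeta|^2$. All other critical points have height at most $t^2|\gamma_J|^2$ for some $J$ with $|J|<n$. So the nearest $\zeta$ is the only peak for large $t$. Finally $\vol_\zeta(t\gamma+i(a-\zeta))\sim t^\ell\vol_\zeta(\gamma)$.
\end{proof}

\begin{remark}
The strictly dominant case of Corollary \ref{cor:regions}(1) is the region $\re\epsilon_j<0$ of \cite{CM2}, and $z=0$ is the case of \cite{BM}. Part (2) gives constant regimes of the kind found in \cite{CM2} for large $\re\epsilon_j$.

For an intermediate regime take $\g=\mathfrak{sl}_3$ and $w_j=(\alpha_j,z)$. By the proof of Theorem \ref{thm:main}(2), near $(w_1,w_2)=(1-2i,\frac12+i)$ the leading point is $\zeta=z-\frac12(w_1-1)\alpha_1$. This weight is atypical for $\alpha_1$ only. The three-dimensional module $X$ of highest weight $\omega_1$ has
\[
\qdim[\varphi(X)^z]=(q+q^{-1})\,q^{\mu}+q^{-2\mu},\qquad\mu=(w_1+2w_2)/3 .
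\]
\end{remark}

\section{The exceptional parameters}\label{sec:exceptional}

We prove the three parts of Theorem \ref{thm:sharp} in turn.

\subsection{Several leading points}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $\zeta_1,\dots,\zeta_m$ be the leading points. Suppose that $\psi(X)=\qdim[\varphi(X)^z]$ exists for all $X$ and is a ring homomorphism. Let $s\to0$ along a sequence on which the phases of all $e^{\pi u_{\zeta_j}^2/s}$ converge. Theorem \ref{thm:asymp} then gives nonzero constants $c_j$ with
\[
\sum_jc_j\chi_X(\zeta_j)=\Big(\sum_jc_j\Big)\psi(X)\qquad\text{for all }X .
\]
Since $m\ge2$, one of the homomorphisms on the left differs from $\psi$. This contradicts the linear independence of distinct ring homomorphisms to $\CC$.
\end{proof}

For example, the hypothesis holds for $\mathfrak{sl}_2$ with $r\ge3$ and $(\alpha_1,z)=\frac32-i$. Such rank one walls were analyzed in \cite{BFM}.

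\subsection{Nondegeneracy in small rank}

We use the following theorem of Henk, Hern\'andez Cifre and Saor\'in \cite{HHS}. \emph{Let $\ell\le9$, and let $K,K'\subset\R^\ell$ be compact convex sets with $\dim(K+K')=\ell$. Then every nonzero root of the Steiner polynomial $\mathrm{Vol}(K+tK')$ has negative real part.}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $\zeta$ be a peak, with the notation of Lemma \ref{lem:peak}. In rank at most $4$ we have $\ell\le|\Delta_+|-n\le8$. By Lemma \ref{lem:peak}(2) and (3), the polynomial
\[
f(t)=\vol_\zeta\big(\gamma+\delta+t(\gamma-\delta)\big)
\]
is the Steiner polynomial of $\Pi_\zeta(\gamma+\delta)$ and $\Pi_\zeta(\gamma-\delta)$. Their sum $\Pi_\zeta(2\gamma)$ has dimension $\ell$. Since $u_\zeta=\frac{1+i}2\big(\gamma+\delta-i(\gamma-\delta)\big)$, we get $\vol_\zeta(u_\zeta)=\big(\frac{1+i}2\big)^\ell f(-i)\ne0$.
\end{proof}

\subsection{A degenerate peak}

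\begin{proof}[Proof of Theorem \ref{thm:sharp}(3)]
Realize $\h$ as the vectors in $\CC^{m+3}$ with coordinate sum zero, and let $\zeta$ be the fundamental weight $\omega_3$. Then $R_\zeta=\{e_j-e_k:j\le3<k\}$. So $\Pi_\zeta(v)$ is a polytope of nonnegative $3\times m$ matrices with prescribed row and column sums.

\emph{Step 1: a zero of the volume polynomial.} Consider the vectors
\[
v=\big(a_1,\ a_1,\ a_2+(m-1)a_3-2a_1,\ -a_2,\ -a_3,\dots,-a_3\big).
\]
Up to sign, the sum of a nonempty proper subset of the coordinates is
\begin{equation}\label{eq:sums}
j_1a_1-j_2a_2-j_3a_3,\qquad 0\le j_1\le2,\quad0\le j_2\le1,\quad0\le j_3<m,
\end{equation}
with $(j_1,j_2,j_3)\ne0$. None of these vanishes in the real region $0<a_2<a_1<a_3/2$. So this region lies in the interior of a single full-dimensional cell.

In this region the first two rows determine the third, and only the first column constrains them further. The volume is therefore a positive constant times
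\[
\int_{x,y\ge0,\ x+y\le a_2}(a_1-x)^{m-2}(a_1-y)^{m-2}\,dx\,dy .
\]
With $a_2=a_1w/m$ this polynomial equals $m^{-2}a_1^{2m-2}f_m(w)$, where
\[
f_m(w)=w^2\int_{x,y\ge0,\ x+y\le1}\Big(1-\frac{wx}m\Big)^{m-2}\Big(1-\frac{wy}m\Big)^{m-2}dx\,dy\ \longrightarrow\ 1-(1+w)e^{-w}
\]
locally uniformly on $\CC$ as $m\to\infty$.

By Hadamard's factorization theorem the limit has a zero $w_\infty\ne0$. This zero is simple, since the derivative is $we^{-w}$. It satisfies $\int_0^1e^{tw_\infty}dt=1$, which forces $\re w_\infty>0$. By Hurwitz's theorem, $f_m$ has a simple zero $w_m$ for large $m$, with $w_m\to w_\infty$.

Put $a_1=e^{-i\arg(w_m)/2}$ and $a_2=a_1w_m/m$. For large $m$, the numbers $a_1$, $a_2$, $a_1-a_2$ and $2a_1-a_2$ all have argument in $(-\pi/4,\pi/4)$. Choose $a_3$ real and large. Then the real parts of $a_1,a_2,a_3$ lie in the region above, and the square of every sum \eqref{eq:sums} has positive real part. The volume polynomial vanishes at $v$, and its gradient there is nonzero.

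\emph{Step 2: the peak.} Let $u=tv$ with $t>0$ small, and put $z=\zeta-iu$. Then $\zeta$ is critical. By \eqref{eq:height}, every peak comes from a flat within distance $O(t)$ of $\zeta$, and for small $t$ such a flat contains $\zeta$. So every peak has the form $\zeta-iu^J$ with $J\subset R_\zeta$, and its height is $\re(u^2)-\re((u^J)^2)$.

View $J$ as a forest on $m+3$ vertices. Then $(u^J)^2=\sum_S|S|^{-1}\big(\sum_{j\in S}u_j\big)^2$, where $S$ runs over its components. This has positive real part unless $J$ is a spanning tree, in which case $u^J=0$. So $\zeta$ is the only peak, and it is degenerate.

\emph{Step 3: the next term.} In the proof of Proposition \ref{prop:local} we now have $R'=R$, $U=\fa$, and $f=\kappa_\zeta\vol_\zeta$ near $\re u$. Hence \eqref{eq:real} gives the identity of polynomials
\[
p_G(x)=(-2\pi i)^N\kappa_\zeta\int_\fa\vol_\zeta(x+\nu)H_G(\nu)\,d\nu ,
\]
because the difference tends to zero along an open set of rays. By Fourier inversion, the moments of $H_G$ of order less than $\deg G$ vanish, and so do the first moments of $H_1$. For linear $G$ we have $\int(\xi,\nu)H_G(\nu)d\nu=\frac i{2\pi}G(\xi)$.

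In Proposition \ref{prop:local}(1), the terms with $j\ge2$ are thus $O(s^{2-d_\zeta/2})$. Since $\vol_\zeta(u)=0$, the terms with $j=0,1$ begin at order $s^{1-d_\zeta/2}$. For $j=0$ the coefficient is a fixed multiple of $G_0$. For $j=1$ it is a fixed nonzero multiple of $G_1(\nabla\vol_\zeta(u))$. The proof of Theorem \ref{thm:asymp} therefore yields
\[
\eta(is/r)^n\ch[\varphi(X)^z](is/r)=s^{1-d_\zeta/2}e^{\pi u^2/s}\big(c_0\,\chi_X(\zeta)+\partial_\xi\chi_X(\zeta)+o(1)\big),
\]
where $c_0\in\CC$ and $0\ne\xi\in\h$ do not depend on $X$.

Choose $\nu\in Q^*$ with $(\nu,\xi)\ne0$. If $c_0=0$, then $\varphi(\CC^H_{r\nu})$ has no finite asymptotic dimension. If $c_0\ne0$, then
\[
\qdim[\varphi(\CC^H_{r\nu})^z]\cdot\qdim[\varphi(\CC^H_{-r\nu})^z]=1+\frac{4\pi^2(\nu,\xi)^2}{c_0^2}\ne1,
\]
although $\CC^H_{r\nu}\otimes\CC^H_{-r\nu}\cong\one$.
\end{proof}

\end{document}
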